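\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\allowdisplaybreaks
\title[Random ergodic theorems beyond quadratic growth]{Random pointwise ergodic theorems with Hardy field weights beyond quadratic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_1<a_2<\cdots$ be the random sequence that contains each natural number $n$ independently with probability $n^{-a}$, where $0<a<1$. We show that, almost surely, in every measure-preserving system the averages
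\[
\frac1N\sum_{n=1}^N e(p(n))\,T^{a_n}(f-\bar f)
\]
tend to zero almost everywhere, simultaneously for all Hardy field functions $p$ of polynomial growth. Here $\bar f$ is the invariant part of $f$, and $f$ is any function in $L^1$ if $a<2/3$, and any function in $L\log\log L$ otherwise. The weighted result was known for $a<1/2$, and the unweighted $L^1$ result for $a\le 1/2$.
\end{abstract}
\maketitle

\section{Introduction}
Call a sequence $n_1<n_2<\cdots$ of natural numbers \emph{universally $L^q$-good} if the averages $\frac1N\sum_{k\le N}T^{n_k}f$ converge almost everywhere whenever $T$ preserves a probability space $(X,\mu)$ and $f\in L^q(X)$. Random sequences are the basic sparse examples. Fix $0<a<1$, let $X_1,X_2,\dots$ be independent $\{0,1\}$-valued random variables with expectations $\sigma_n=n^{-a}$, and list the set $\{n:X_n=1\}$ as $a_1<a_2<\cdots$. Almost surely $a_n$ grows like $n^{1/(1-a)}$.

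\begin{theorem}[Bourgain \cite{Bou}]
If $0<a<1$ and $q>1$, then $(a_n)$ is almost surely universally $L^q$-good.
\end{theorem}

This fails for $a=1$ \cite{JLW}. The case $q=1$ is harder: the squares, for example, are not universally $L^1$-good \cite{BM}. For random sequences, quadratic growth was reached only recently.

\begin{theorem}[LaVictoire \cite{LaV} for $a<1/2$; Burstein, Catani and Krause \cite{BCK} for $a=1/2$]
If $0<a\le1/2$, then $(a_n)$ is almost surely universally $L^1$-good.
\end{theorem}

The authors of \cite{BCK} suggest that their approach may extend to $a<2/3$, but do not pursue this.

Motivated by the multiple averages of Frantzikinakis, Lesigne and Wierdl \cite{FLW}, Krause and Zorin-Kranich inserted oscillating weights. Write $e(t)=e^{2\pi it}$.

\begin{theorem}[\cite{KZ1}]\label{thm:KZ}
Let $0<a<1/2$ and $0<\epsilon<1$. Let $p$ be a logarithmico-exponential function such that
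\[
p(x+y+z)-p(x+y)-p(x+z)+p(x)=O(x^{\epsilon-1}yz)\qquad(x,y,z>0)
\]
and
\begin{equation}\label{eq:bosh}
|p(x)-cP(x)|/\log x\to\infty\quad\text{for all }c\in\R,\ P\in\mathbb Q[x].
\end{equation}
Then, almost surely, $\frac1N\sum_{n\le N}e(p(n))T^{a_n}f\to0$ almost everywhere, for every measure-preserving system and every $f\in L^1$.
\end{theorem}

In \cite{KZ2} they obtained convergence uniformly over approximable families of weights, still for $a<1/2$. We use a slightly wider definition than theirs. A family $\cB$ of sequences bounded by $1$ is \emph{approximable} if, for every $\delta>0$ and all large $N$, there are at most $e^{N^\delta}$ sequences bounded by $1$ such that each $b\in\cB$ is within $\delta$ of one of them on $[1,N]$.

We treat every $a<1$, and we extend the $L^1$ theory to $a<2/3$. Write $\Delta p(n)=p(n+1)-p(n)$, and for $d\in\N$ and $0<\delta<1$ put
\[
\cP_{d,\delta}=\{p:\N\to\R\ :\ |\Delta^{d+1}p(n)|\le\delta^{-1}n^{-\delta}\text{ for all }n\}.
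\]
This class contains all polynomials of degree at most $d$. A Hardy field function with $p(t)=O(t^d)$ has $p^{(d+1)}(t)=O(1/t)$ by L'H\^opital's rule, so it lies in $\cP_{d,\delta}$ for small $\delta$. Let $\bar f$ be the conditional expectation of $f$ on the invariant sets, and put
\[
\Phi(t)=\begin{cases}t,&0<a<2/3,\\ t\log\log(e^e+t),&2/3\le a<1.\end{cases}
\]

\begin{theorem}\label{MAIN}
Let $0<a<1$. Almost surely, for every measure-preserving system $(X,\mu,T)$ and every $f$ with $\int\Phi(|f|)\,d\mu<\infty$, almost every $x$ satisfies
\[
\lim_{N\to\infty}\ \sup_{p\in\cP_{d,\delta}}\Big|\frac1N\sum_{n=1}^Ne(p(n))\big(f(T^{a_n}x)-\bar f(x)\big)\Big|=0\qquad\text{for all }d,\delta.
\]
\end{theorem}

A Hardy field function of polynomial growth that obeys \eqref{eq:bosh} has $\frac1N\sum_{n\le N}e(p(n))\to0$ \cite[Theorem 1.3]{Bos}. So the conclusion of Theorem~\ref{thm:KZ} holds for all these functions, with null sets that do not depend on $p$. It holds on $L^1$ for $a<2/3$, and on every $L^q$, $q>1$, in the full range $a<1$. Taking $p=0$, we see that $(a_n)$ is almost surely universally $L^1$-good for $a<2/3$, that is, for growth $n^c$ with any $1<c<3$. This rests on a maximal inequality.

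\begin{theorem}\label{thm:max}
Let $0<a<1$. Almost surely, for every measure-preserving system, every $f$ and every $\lambda>0$,
\[
\mu\Big\{\sup_N\frac1N\sum_{n=1}^NT^{a_n}|f|>\lambda\Big\}\lesssim_\omega\int\Phi(|f|/\lambda)\,d\mu .
\]
\end{theorem}

We also extend the theorem of \cite{KZ2} from $a<1/2$ to $a<2/3$.

\begin{theorem}\label{thm:approx}
Let $0<a<2/3$ and let $\cB$ be approximable. Almost surely, for every measure-preserving system and every $f\in L^1$,
\[
\sup_{b\in\cB}\Big|\frac1N\sum_{n=1}^Nb(n)\big(T^{a_n}f-\bar f\big)\Big|\to0\quad\text{almost everywhere.}
\]
\end{theorem}

One would like Theorem~\ref{MAIN} on $L^1$ for every $a<1$. We have neither proved nor disproved this for $2/3\le a<1$. The only missing ingredient is the weak type $(1,1)$ bound, which would follow from \eqref{eq:key} below with any $\beta>a$.

In \S\ref{sec:prelim} we collect tools and reduce the three theorems to Propositions~\ref{key1} and~\ref{key2}. These are proved in \S\ref{sec:key1} and \S\ref{sec:key2}, respectively.

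\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and tools}
Put $Y_n=X_n-\sigma_n$, $S_n=X_1+\dots+X_n$ and $[H]=\{1,\dots,H\}$. From now on $N$ is a power of two and $r_N=N^{1-a}$. Implicit constants may depend on fixed parameters such as $a,\beta,d,\delta,m$. They depend on the outcome $\omega$ only where we write $\lesssim_\omega$. A function is \emph{$1$-bounded} if its modulus is at most $1$. The symbol $\E_x$ denotes the average over a finite set, and $\eps_k$ are independent uniform signs.

On a cyclic group $G$ we use counting measure, and on its dual normalized counting measure. Thus $\|u\|_2=\|\hat u\|_2$. We write $\tilde u(x)=u(-x)$.

\begin{lemma}[Bernstein's inequality, see \cite{BLM}]\label{lem:bern}
Let $Z_i$ be finitely many independent complex random variables of mean zero, with $|Z_i|\le w$ and $\sum\E|Z_i|^2\le v$. Then $|\sum Z_i|\lesssim\sqrt{vt}+wt$ outside an event of probability $4e^{-t}$.
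\end{lemma}

Since $X_1=1$, this and the Borel--Cantelli lemma give, almost surely,
\begin{equation}\label{eq:lln}
n^{1-a}\lesssim_\omega S_n\lesssim_\omega n^{1-a}\qquad(n\ge1).
\end{equation}
Applied to independent samples, together with a union bound, it also gives the following.

\begin{lemma}[Sampling]\label{lem:sample}
Let $\cF$ be a finite family of $1$-bounded functions on a finite probability space, and let $0<\tau<1$. If $n\ge C\tau^{-2}\log(2|\cF|)$, with $C$ an absolute constant, then there are $n$ points over which the average of each member of $\cF$ is within $\tau$ of its mean.
\end{lemma}

\begin{lemma}[{\cite[Theorem 1.5]{Tro}}]\label{lem:matrix}
For complex $d_1\times d_2$ matrices $M_k$ and $t>0$,
\[
\mathbb P\Big(\Big\|\sum_k\eps_kM_k\Big\|\ge t\Big)\le(d_1+d_2)\exp\Big(-\frac{t^2}{2\sum_k\|M_k\|^2}\Big).
\]
\end{lemma}

We also use four standard facts, for which see \cite{BLM}.
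\begin{enumerate}
\item Symmetrization: $\E\|\xi-\E\xi\|\le2\E\|(\eps_k\xi_k)_k\|$ for a seminorm and a random vector $\xi$ with independent coordinates.
\item The maximum of $n$ sums $|\sum_k\eps_kv_k|$ with $\|v\|_2\le1$ has expectation $O(\sqrt{\log 2n})$.
\item If each of $H$ signs affects a function by at most $w$, then the function exceeds its mean by $t$ with probability at most $\exp(-2t^2/(Hw^2))$.
\item A polynomial $F$ of degree two in the signs has $\|F\|_q\lesssim q\|F\|_2$ for $q\ge2$.
\end{enumerate}

\subsection{Strategy}
We prove a maximal inequality and convergence on a dense class. Let
\[
\kappa_N=r_N^{-1/2}\sum_{N\le n<2N}Y_n\delta_n .
\]
If $f:\Z\to\R$ is supported on $N$ consecutive integers, then $\|\kappa_N*f\|_2$ can be computed in $\Z/4N\Z$. Lemma~\ref{lem:bern} at the $4N$ frequencies of this group, followed by Borel--Cantelli, shows that almost surely, for all $N$ and all such $f$,
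\begin{equation}\label{eq:fourier}
\|\kappa_N*f\|_2^2\lesssim_\omega\log(4N)\,\|f\|_2^2 .
\end{equation}
The logarithm is the obstacle on $L^1$. We remove it for sparse $f$.

\begin{proposition}\label{key1}
Let $0<a<\beta<2/3$. Almost surely, for all $N$ and all $f:\Z\to\R$ supported on $N$ consecutive integers,
\begin{equation}\label{eq:key}
\|\kappa_N*f\|_2^2\lesssim_\omega\|f\|_2^2+N^{-\beta}\|f\|_1^2 .
\end{equation}
\end{proposition}

\begin{proposition}\label{key2}
Suppose that either $0<a<1$ and $\cB=\{e\circ p:p\in\cP_{d,\delta}\}$, or $0<a<2/3$ and $\cB$ is approximable. Almost surely, for every measure-preserving system and every $f=Tg-g$ with $g\in L^\infty$,
\[
\lim_{L\to\infty}\sup_{b\in\cB}\Big|\frac1L\sum_{n=1}^Lb(n)T^{a_n}f\Big|=0\quad\text{almost everywhere.}
\]
\end{proposition}

The passage from an estimate for sparse functions to the weak type bound follows \cite{BCK}, which builds on \cite{Chr}. The $L\log\log L$ bound is a simple discrete relative of \cite{STW}.

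\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let $K_N=r_N^{-1}\sum_{N\le n<2N}X_n\delta_n$. By \eqref{eq:lln}, scaling and Calder\'on's transference principle \cite{Cal}, it suffices to prove that
\[
|\{\sup_NK_N*f>3\}|\lesssim_\omega\sum_x\Phi(f(x))
\]
for finitely supported $f\ge0$ on $\Z$. Put $f^*(x)=\sup_L L^{-1}\sum_{0\le n<L}f(x-n)$ and
\[
E=\{f^*>1/3\}\cup\bigcup_N\big(\{f>r_N\}+\operatorname{supp}K_N\big).
\]
The Hardy--Littlewood inequality and \eqref{eq:lln} give
\[
|E|\lesssim_\omega\|f\|_1+\sum_Nr_N|\{f>r_N\}|\lesssim\|f\|_1 .
\]

Tile $\Z$ by intervals $Q$ of length $N$. Let $f_N$ be the restriction of $f1_{f\le r_N}$ to those $Q$ with $\sum_Qf\le N$. Let $x\notin E$. Any $Q$ that meets $x-[N,2N)$ lies in $x-[0,3N)$, so it has $\sum_Qf\le N$. Hence $K_N*f(x)=K_N*f_N(x)$. Moreover $K_N=r_N^{-1/2}\kappa_N+\E K_N$, and $(\E K_N)*f(x)\le2f^*(x)\le1$.

Suppose $a<2/3$, and fix $\beta\in(a,2/3)$. The functions $\kappa_N*(1_Qf_N)$ have boundedly overlapping supports, and $\|1_Qf_N\|_1^2\le N\|1_Qf\|_1$. So Proposition~\ref{key1} gives
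\[
\sum_Nr_N^{-1}\|\kappa_N*f_N\|_2^2\lesssim_\omega\sum_xf(x)^2\sum_{N:\,r_N\ge f(x)}r_N^{-1}+\sum_NN^{a-\beta}\|f\|_1\lesssim\|f\|_1 .
\]
Chebyshev's inequality finishes this case.

For general $a$, put $u_N=r_N/\log(4N)$, $f_N'=f_N1_{f\le u_N}$ and $f_N''=f_N-f_N'$. Off $E$ we have $K_N*f\le1+r_N^{-1/2}|\kappa_N*f_N'|+K_N*f_N''$. By \eqref{eq:fourier},
\[
\sum_Nr_N^{-1}\|\kappa_N*f_N'\|_2^2\lesssim_\omega\sum_xf(x)^2\sum_{N:\,u_N\ge f(x)}u_N^{-1}\lesssim\|f\|_1 .
\]
For each $t$ there are $O(\log\log(e^e+t))$ scales with $u_N<t\le r_N$. Therefore
\[
\sum_N\|K_N*f_N''\|_1\lesssim_\omega\sum_xf(x)\log\log(e^e+f(x)),
\]
and Chebyshev's inequality applies again.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{MAIN} and~\ref{thm:approx}]
The classes $\cP_{d,\delta}$ grow as $\delta$ decreases, so countably many of them suffice. We may thus fix one family $\cB$ as in Proposition~\ref{key2}. Put
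\[
Df=\limsup_{L\to\infty}\sup_{b\in\cB}\Big|\frac1L\sum_{n\le L}b(n)(T^{a_n}f-\bar f)\Big|.
\]
This is subadditive in $f$. It vanishes almost everywhere for invariant functions and, by Proposition~\ref{key2}, for coboundaries of bounded functions. Theorem~\ref{thm:max} then shows that
\[
\mu\{Df>2\lambda\}\lesssim_\omega\int\Phi(|f-f'|/\lambda)\,d\mu\qquad\text{whenever }Df'=0\text{ a.e.}
\]
Invariant functions and coboundaries of bounded functions span a dense subspace of $L^2$, and $\Phi(t)\lesssim t+t^2$. So $Df=0$ for bounded $f$. In general, take $f'=f1_{|f|\le t}$ and let $t\to\infty$.
\end{proof}

\section{Proof of Proposition~\ref{key1}}\label{sec:key1}
Fix $N\ge2$, and put $r=r_N\ge N^{1/3}$, $G=\Z/4N\Z$ and $\Lambda=N^{\beta/2}$. Let
\[
\cF=\{f:G\to\R\ :\ \|f\|_2\le1,\ \|f\|_1\le\Lambda\}.
\]
By homogeneity it suffices to bound $\|\kappa_N*f\|_2$ on $\cF$. In this section $\lessapprox$ hides powers of $\log N$, and \emph{with high probability} means with probability $1-O(N^{-10})$. A \emph{selector set} is a random set $A\subset G$ that contains each point independently with probability at most $r/N$. Its \emph{kernel} is $r^{-1/2}(1_A-\E1_A)$.

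As in \cite{BCK}, we replace $f$ by a small random sample (Maurey's empirical method). We apply this to a convolution of four independent kernels, where a power of $N$ can be gained.

The first lemma is a weak form of an estimate of Rudelson and Vershynin \cite{RV}. For level set arguments of this kind, see \cite{HR}.

\begin{lemma}\label{lem:RV}
With high probability, a selector set $A$ satisfies
\[
\sum_{n\in A}\psi(n)^2\lessapprox\frac rN\|\psi\|_2^2+\|\hat\psi\|_1^2\qquad\text{for all }\psi:G\to\R .
\]
\end{lemma}
\begin{proof}
Normalize $\|\hat\psi\|_1=1/2$. Then $\psi$ is a convex combination of the functions $\pm\cos(2\pi\theta n/|G|)$ and $\pm\sin(2\pi\theta n/|G|)$, $\theta\in G$. Let $\rho\in[1/N,1]$ be dyadic. By Lemma~\ref{lem:sample}, some average $\psi'$ of $O(\rho^{-2}\log N)$ of these functions has $\|\psi-\psi'\|_\infty\le\rho/4$. The set $D=\{|\psi'|>\rho/2\}$ contains $\{|\psi|>\rho\}$, and $|D|\le16\rho^{-2}\|\psi\|_2^2$.

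There are at most $\exp(O(\rho^{-2}\log^2N))$ possible sets $D$. By Lemma~\ref{lem:bern}, with high probability all of them, for all $\rho$, satisfy
\[
|A\cap D|\lesssim r|D|/N+\rho^{-2}\log^2N .
\]
Multiply by $\rho^2$ and sum over $\rho$. The points with $|\psi|\le1/N$ contribute $O(1)$.
\end{proof}

\begin{lemma}\label{lem:four}
If $k_1,\dots,k_4$ are the kernels of independent selector sets, then
\[
\E\sup_{f\in\cF}|\langle k_1*k_2*k_3*k_4*f,f\rangle|\lessapprox N^{(\beta-2/3)/2}.
\]
\end{lemma}
\begin{proof}
Let $A$ be the set belonging to $k_1$, and put $U=k_2*k_3*k_4$. By Lemma~\ref{lem:bern}, with high probability $\|\hat k_i\|_\infty\lessapprox1$ for each $i$. For a fixed function $u$, the same lemma gives
\[
\|k_i*u\|_\infty\lessapprox N^{-1/2}\|u\|_2+r^{-1/2}\|u\|_\infty
\]
with high probability. Start from $\|k_4\|_\infty\le r^{-1/2}$ and use this twice. With high probability,
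\begin{equation}\label{eq:U}
\|\hat U\|_\infty\lessapprox1,\qquad\|U\|_\infty\lessapprox N^{-1/2}+r^{-3/2}\lesssim N^{-1/2}.
\end{equation}

Write $\psi_{u,v}(n)=\langle\delta_n*U*u,v\rangle$. By symmetrization in $A$, it suffices to bound the expectation of
\[
r^{-1/2}\sup_{f\in\cF}\Big|\sum_{n\in A}\eps_n\psi_{f,f}(n)\Big|.
\]
This quantity is always at most $(4N)^4$. We may therefore fix $U$ and $A$ satisfying \eqref{eq:U}, Lemma~\ref{lem:RV} and $\|\hat k_1\|_\infty\lessapprox1$. The last bound implies $|A|\lessapprox r$.

Let $m=\lceil N^{1/3}\rceil$ and $f\in\cF$. Consider the random function that equals $\Lambda\operatorname{sgn}(f(y))\delta_y$ with probability $|f(y)|/\Lambda$ for each $y$, and equals $0$ with the remaining probability. Its mean is $f$. Let $u$ and $v$ be independent averages of $m$ independent copies of it, and write $\E'$ for the expectation over this sampling. Then $\E'\psi_{u,v}=\psi_{f,f}$.

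The pair $(u,v)$ lies in a set of size at most $(8N+1)^{2m}$ that does not depend on $f$. Let $Z$ be the maximum of $|\sum_{n\in A}\eps_n\psi_{u,v}(n)|/\|\psi_{u,v}\|_{\ell^2(A)}$ over this set, ignoring zero denominators. Then $\E Z\lessapprox\sqrt m$, and
\begin{equation}\label{eq:convex}
\Big|\sum_{n\in A}\eps_n\psi_{f,f}(n)\Big|\le Z\Big(\sum_{n\in A}\E'\psi_{u,v}(n)^2\Big)^{1/2}.
\end{equation}
Expand the square, and sort the terms according to which samples coincide. This gives
\[
\E'\psi_{u,v}(n)^2\le\psi_{f,f}(n)^2+\frac\Lambda m\sum_y|f(y)|\Big((\tilde U*f)(y+n)^2+(U*f)(y-n)^2\Big)+\frac{\Lambda^4}{m^2}\|U\|_\infty^2 .
\]
We sum the three terms over $n\in A$.

Since $|\hat\psi_{f,f}|=|\hat U||\hat f|^2$, we have $\|\hat\psi_{f,f}\|_1\lessapprox1$ and $\|\psi_{f,f}\|_2\lessapprox\Lambda$. By Lemma~\ref{lem:RV}, the first term contributes $\lessapprox1+r\Lambda^2/N$.

For the second term, put $F=\tilde U*f$. Then $\|F\|_2\lessapprox1$ and $\|F\|_\infty\lessapprox\Lambda N^{-1/2}$. Using $1_A=\E1_A+r^{1/2}k_1$, we find
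\[
\langle1_A*|f|,F^2\rangle\le\frac{r\Lambda}N\|F\|_2^2+r^{1/2}\|\hat k_1\|_\infty\|F\|_\infty\|F\|_2\lessapprox\Lambda\sqrt{r/N}.
\]
The part involving $U*f$ obeys the same bound, with $-A$ in place of $A$.

The third term contributes $\lessapprox r\Lambda^4/(m^2N)$. Altogether,
\[
\frac mr\sum_{n\in A}\E'\psi_{u,v}(n)^2\lessapprox\frac mr+\frac{m\Lambda^2}N+\frac{\Lambda^2}{\sqrt{rN}}+\frac{\Lambda^4}{mN}\lesssim N^{\beta-2/3},
\]
uniformly in $f\in\cF$. Insert this in \eqref{eq:convex}.
\end{proof}

It remains to pass from $\kappa_N$ to four independent kernels. Fix a frequency $\theta$. For $N\le n<2N$, let $z_n$ be the real part of $r^{-1/2}Y_ne(-n\theta/|G|)$. Put $p_j=\sum_nz_n^j$, so that $p_1=\operatorname{Re}\hat\kappa_N(\theta)$. By Newton's identities,
\[
D(\theta):=\sum_{n_1,\dots,n_4\text{ distinct}}z_{n_1}z_{n_2}z_{n_3}z_{n_4}=p_1^4-6p_1^2p_2+3p_2^2+8p_1p_3-6p_4 .
\]
Put $V=r^{-1}\sum_{N\le n<2N}Y_n^2$. Then $V\lesssim_\omega1$ by \eqref{eq:lln}, and $|p_j|\le V^{j/2}$ for $j\ge2$. Young's inequality gives $p_1^4\le2D(\theta)+O(V^2)$. Since $p_1^2\le1+p_1^4$, every $f\in\cF$ satisfies
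\begin{equation}\label{eq:newton}
\E_\theta(\operatorname{Re}\hat\kappa_N(\theta))^2|\hat f(\theta)|^2\le O_\omega(1)+2\Xi_N,\qquad
\Xi_N:=\sup_{f\in\cF}\big|\E_\theta D(\theta)|\hat f(\theta)|^2\big| .
\end{equation}

Colour $[N,2N)$ with four colours uniformly at random, and let $k_i$ be the restriction of $\kappa_N$ to the $i$th colour class. Then $D$ is $4^4$ times the average of $\prod_i\operatorname{Re}\hat k_i$ over the colourings. For a fixed colouring, the $k_i$ are kernels of independent selector sets, and this remains so if some of them are reflected. As $\operatorname{Re}\hat k_i$ is the Fourier transform of $(k_i+\tilde k_i)/2$, Lemma~\ref{lem:four} gives
\[
\E\,\Xi_N\lessapprox N^{(\beta-2/3)/2}.
\]
This is summable over dyadic $N$, so $\sup_N\Xi_N<\infty$ almost surely. The imaginary part of $\hat\kappa_N$ is treated in the same way. Proposition~\ref{key1} now follows from \eqref{eq:newton} and Plancherel's theorem.

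\section{Proof of Proposition~\ref{key2}}\label{sec:key2}
We first reduce to an estimate with random signs. Let $G$ be a finite cyclic group, let $t=(t_1,\dots,t_H)\in G^H$, and let $B$ be a family of $1$-bounded functions on $[H]$. Define
\[
\|f\|_*=\E_{x\in G}\sup_{b\in B}\big|\E_{k\in[H]}\eps_kb(k)f(x+t_k)\big|,\qquad\cR(t,B)=\E\sup_{|f|\le1}\|f\|_* .
\]
The last expectation is over the signs.

Let $N\ge2$, let $I\subset[N,2N)$ be an interval of $M$ integers, and put $h=MN^{-a}$. For a family $\cB$ of $1$-bounded sequences, put
\[
Z(I,\cB)=\sup_{|g|\le1}\frac1M\sum_{0\le x<M}\sup_{b\in\cB}\Big|\sum_{n\in I}X_nb(S_n)\big(g(x+n+1)-g(x+n)\big)\Big|,
\]
where $g$ ranges over functions on $\Z$. Averaging along orbits shows that, in any system and for any $1$-bounded $g$,
\begin{equation}\label{eq:transfer}
\int\sup_{b\in\cB}\Big|\sum_{n\in I}X_nb(S_n)T^n(Tg-g)\Big|\,d\mu\le Z(I,\cB).
\end{equation}
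Let $n_1<\dots<n_H$ be the elements of $I$ with $X_n=1$, and put $s=S_{\min I-1}$. For $j\in\{0,1\}$, let $\pi_j(n)$ be the element of $\{n,n+1\}$ that is congruent to $j$ modulo $2$. Put $t^j=(\pi_j(n_k))_{k\le H}$, viewed in $G=\Z/2M\Z$.

\begin{lemma}\label{lem:parity}
With $B=\{b(s+\cdot):b\in\cB\}$, we have
\[
\E Z(I,\cB)\lesssim hN^{-a}+\sum_{j=0,1}\E\big[H\,\cR(t^j,B)\big].
\]
\end{lemma}
\begin{proof}
Note that $S_{n_k}=s+k$ and
\[
g(x+n+1)-g(x+n)=(-1)^n\big(g(x+\pi_1(n))-g(x+\pi_0(n))\big).
\]
Hence $Z(I,\cB)\le\|\xi\|_{(0)}+\|\xi\|_{(1)}$, where $\xi_k=(-1)^{n_k}$ and
\[
\|\xi\|_{(j)}=\sup_{|g|\le1}\frac1M\sum_{0\le x<M}\sup_{b\in B}\Big|\sum_k\xi_kb(k)g(x+\pi_j(n_k))\Big|.
\]

Fix $j$. Condition on $s$ and on the number of selected points in each fibre of $\pi_j|_I$. This fixes $H$ and the seminorm $\|\cdot\|_{(j)}$, and the $\xi_k$ are conditionally independent. If $n_k$ is the only selected point of a two-point fibre, then the conditional mean of $\xi_k$ is $O(1/N)$. Indeed, the odds $\sigma_n/(1-\sigma_n)$ of neighbouring points have ratio $1+O(1/N)$. The expected number of other indices $k$ is $O(MN^{-2a}+N^{-a})$.

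The seminorm is at most the $\ell^1$ norm, so the conditional mean of $\xi$ contributes $O(hN^{-a})$ in expectation. By symmetrization, the rest contributes at most $2\E\|\eps\|_{(j)}$. Finally, the points $x+\pi_j(n_k)$ lie among $2M$ consecutive integers, so $g$ may be regarded as a function on $G$. Thus the average of $\|\eps\|_{(j)}$ over the signs is at most $2H\cR(t^j,B)$.
\end{proof}

We estimate $\cR$ in two ways. The first allows arbitrary weights, but is useful only if $|G|$ is smaller than $H^3$.

\begin{lemma}\label{lem:general}
If $B$ is finite, $H\le|G|$ and $\ell=\log(8|B||G|)$, then
\[
\cR(t,B)^2\lesssim\ell\,(|G|/H^3)^{1/4}.
\]
\end{lemma}
\begin{proof}
Fix the signs and a $1$-bounded $f$. Choose $b_x\in B$ and $c_x\in\{\pm1,\pm i\}$ so that
\[
F(y)=\E_l\,\eps_lc_{y-t_l}b_{y-t_l}(l)
\]
satisfies $\operatorname{Re}\E_yF(y)f(y)\ge\|f\|_*/2$. Then
\[
\|f\|_*^2/4\le\E_y|F(y)|^2\le\|\bar F\|_*,
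\]
where the bar now denotes complex conjugation.

Put $n=\lceil(|G|/H)^{1/2}\rceil$, and let $D\subset G$ be a uniformly random set of size $n$. Replacing each $c_z$ by $|G|n^{-1}1_D(z)c_z$ does not change $F$ on average. By convexity, $\|\bar F\|_*$ is therefore at most the largest of the quantities
\[
\phi(\eps)=\frac{|G|}{nH^2}\,\E_x\max_{b\in B}\Big|\sum_{k,l}\eps_k\eps_l\,b(k)\,w(x+t_k-t_l,l)\Big|,\qquad w(z,l)=1_D(z)\overline{c_zb_z(l)} .
\]
There are at most $e^{n\ell}$ choices of $D$ and $(c_z,b_z)_{z\in D}$.

Fix one choice. The terms with $k=l$ contribute at most $1/H$. The number of pairs $(k,l)$ with $x+t_k-t_l\in D$ is $nH^2/|G|$ on average over $x$. The moment bound for quadratic polynomials, with $q=\ell$, thus gives
\[
\E\phi\lesssim\ell\sqrt{|G|/(nH^2)}+1/H .
\]
Changing one sign changes $\phi$ by at most $4/H$. So taking the maximum over all choices adds $O(\sqrt{n\ell/H})$ to the expectation. Substitute the value of $n$ and use Jensen's inequality.
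\end{proof}

For polynomial phases we can allow $|G|$ to be any power of $H$. We will show that the optimal phase at $x+t_{k_1}+\dots+t_{k_m}$ has a short description as a function of each index separately. The next lemma makes the description joint. It is in the spirit of concatenation theorems \cite{TZ} and of low-degree testing \cite{AS}.

\begin{lemma}\label{lem:glue}
For each $j\ge1$ there is a constant $C_j$ with the following property. Let $B$ be a finite set, let $\emptyset\ne\cC\subset B^{[H]}$, and let $0<\tau\le1/2$ satisfy $\log|\cC|\le1/\tau$ and $\log H\le1/\tau$. Then there is a nonempty family $\cC_j\subset B^{[H]^j}$ with $\log|\cC_j|\le\tau^{-C_j}$ for which the following holds.

Let $W\subset[H]^j$ have density at least $\tau$. Suppose that the restriction of $\Theta:W\to B$ to each axis-parallel line extends to a member of $\cC$. Then some $\Psi\in\cC_j$ agrees with $\Theta$ at no fewer than $\tau^{C_j}H^j$ points of $W$.
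\end{lemma}
\begin{proof}
For $j=1$ take $\cC_1=\cC$. For $j>1$, let $\cC_{j-1}$ be the family for $\tau/2$, and write points as $(\bk,l)\in[H]^{j-1}\times[H]$. At least $\tau H/2$ of the slices with fixed $l$ meet $W$ in density at least $\tau/2$. So we can choose $\Psi_l\in\cC_{j-1}$, for all $l$, such that
\[
W'=\{(\bk,l)\in W:\Psi_l(\bk)=\Theta(\bk,l)\}
\]
has density at least $\rho=(\tau/2)^{1+C_{j-1}}$.

Put $R=\lceil4/\rho\rceil$. For $\bk\in[H]^{j-1}$ and $\gamma,\gamma_1,\dots,\gamma_R\in\cC$, consider the set
\begin{equation}\label{eq:missed}
\big\{l:\Psi_l(\bk)=\gamma(l)\notin\{\gamma_1(l),\dots,\gamma_R(l)\}\big\}.
\end{equation}
There are at most $H^{j-1}|\cC|^{R+1}$ such sets. By Lemma~\ref{lem:sample}, there are points $l_1,\dots,l_n$, with $n\le\tau^{-O_j(1)}$ depending only on $\tau$ and $j$, among which the frequency of each set is within $\rho/4$ of its density.

For each $\bk$, choose $\gamma_1^\bk,\dots,\gamma_R^\bk\in\cC$ to maximize the number of $i$ with
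\[
\Psi_{l_i}(\bk)\in\{\gamma_1^\bk(l_i),\dots,\gamma_R^\bk(l_i)\},
\]
breaking ties by a fixed ordering. One of these $R$ functions is the sole match for at most $n/R$ values of $i$. Replacing it by any $\gamma\in\cC$ cannot increase the count. Hence, for this choice and every $\gamma$, the set \eqref{eq:missed} has frequency at most $1/R$, and so density at most $\rho/2$.

Take for $\gamma$ an extension of $\Theta(\bk,\cdot)$. If $(\bk,l)\in W'$ and $l$ is not in \eqref{eq:missed}, then $\Theta(\bk,l)=\gamma^\bk_\nu(l)$ for some $\nu\le R$. This covers at least $\rho H^j/2$ points. For some $\nu$, therefore, the function $\Psi(\bk,l)=\gamma_\nu^\bk(l)$ agrees with $\Theta$ at no fewer than $\rho H^j/(2R)$ points.

This function is determined by $\nu$ and $(l_i,\Psi_{l_i})_{i\le n}$. Let $\cC_j$ consist of the at most $R(H|\cC_{j-1}|)^n$ functions built in this way from all possible data.
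\end{proof}

Let $\cB_d$ be the family of sequences $e(P(\cdot))$ with $P$ a real polynomial of degree at most $d$. For $\bk\in[H]^m$ write $t_\bk=t_{k_1}+\dots+t_{k_m}$.

\begin{proposition}\label{prop:poly}
For all $d,m\ge1$ there is $c>0$ with the following property. If
\begin{equation}\label{eq:spread}
\#\{\bk\in[H]^m:t_\bk=y\}\le H^{m+1/4}/|G|\qquad\text{for all }y\in G,
\end{equation}
then $\cR(t,\cB_d)\lesssim H^{-c}$.
\end{proposition}
\begin{proof}
Put $\eta=H^{-c}$, with $c$ to be chosen. We may assume that $H$ is large in terms of $c,d,m$; in particular $\log H\le1/\eta$. The letter $C$ denotes constants that depend only on $d$ and $m$. By \eqref{eq:spread}, $|G|\le H^{m+1}$. It suffices to show that, with probability at least $1-\eta$, no $1$-bounded $f$ has $\|f\|_*>\eta$.

\emph{Step 1: few phases correlate with a given sequence.}
Put $Q=\lceil100d/\eta\rceil$ and $q=d(d+1)/2$. Let $B$ consist of the sequences $e(\alpha_1k+\dots+\alpha_dk^d)$ on $[H]$ with $\alpha_j\in(QH^j)^{-1}\Z/\Z$. Then $|B|\le H^C$, and each member of $\cB_d$ is within $\eta/4$ of a unimodular multiple of a member of $B$.

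Let $J$ count the solutions in $[H]^{2q}$ of the system
\[
\sum_{i\le q}k_i^j=\sum_{i\le q}l_i^j\qquad(1\le j\le d).
\]
Vinogradov's mean value theorem \cite{BDG} states that $J\lesssim_cH^{q+c}$. Since $Q\ge q$, the $j$th equation is equivalent to its reduction modulo $QH^j$. By orthogonality, every $1$-bounded $v$ therefore satisfies
\begin{equation}\label{eq:list}
\sum_{b\in B}|\E_lb(l)v(l)|^{2q}\le Q^dH^{-q}J\le\eta^{-d-2}.
\end{equation}

\emph{Step 2: the optimal phase has a short description along lines.}
Fix signs and a $1$-bounded $f$ with $\|f\|_*>\eta$. There is a set $S\subset G$ of density at least $\eta/2$, and for $x\in S$ there are $b_x\in B$ and $c_x\in\{\pm1,\pm i\}$, such that
\begin{equation}\label{eq:corr}
\operatorname{Re}\big(c_x\E_l\,\eps_lb_x(l)f(x+t_l)\big)\ge\eta/8 .
\end{equation}
For $x\notin S$, put $c_x=0$ and choose $b_x\in B$ arbitrarily. Average \eqref{eq:corr} over $x$ and apply Cauchy--Schwarz to get
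\[
\E_y\big|\E_l\,\eps_lc_{y-t_l}b_{y-t_l}(l)\big|^2\ge\eta^4/256=:2\tau .
\]
Expand the square with indices $k,l$, and substitute $y=x+t_k+t_l$. We obtain
\[
\E_{x,k}1_S(x+t_k)\big|\E_l\,b_{x+t_k}(l)v_{x,k}(l)\big|\ge2\tau,\qquad v_{x,k}(l)=\eps_l\overline{c_{x+t_l}b_{x+t_l}(k)} .
\]
Call $(x,k)$ \emph{good} if the expression being averaged is at least $\tau$. The good pairs have density at least $\tau$.

By Lemma~\ref{lem:sample}, there are points $l_1,\dots,l_n$, with $n\le\eta^{-C}$ fixed in advance, whose empirical average is within $\tau/3$ of $\E_lb(l)v_{x,k}(l)$ for all $x$, $k$ and $b\in B$. Put
\[
\mathcal L(x,k)=\{b\in B:|\E_i\,b(l_i)v_{x,k}(l_i)|\ge2\tau/3\}.
\]
This list contains $b_{x+t_k}$ if $(x,k)$ is good. By \eqref{eq:list}, it has at most $\eta^{-C}$ elements.

Fix an ordering of $B$. By pigeonholing, there is $\nu\le\eta^{-C}$ such that, for a proportion at least $\eta^C$ of all pairs, $(x,k)$ is good and $b_{x+t_k}$ is the $\nu$th element of $\mathcal L(x,k)$. Let $\gamma_x(k)$ be that $\nu$th element, or the first element of $B$ if the list is too short.

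The function $\gamma_x:[H]\to B$ is determined by $\nu$ and the data
\[
\big(l_i,\ \eps_{l_i}c_{x+t_{l_i}},\ b_{x+t_{l_i}}\big)_{i\le n},
\]
which take at most $(5H|B|)^n$ values. So $\gamma_x$ belongs to a family $\cC\subset B^{[H]}$, \emph{independent of the signs and of $f$}, with $\log|\cC|\le\eta^{-C}$. Moreover, the set
\[
\Gamma=\{(y,k)\in S\times[H]:b_y=\gamma_{y-t_k}(k)\}
\]
has density at least $\eta^C$ in $G\times[H]$.

\emph{Step 3: gluing.}
For $x_0\in G$, put
\[
W=\{\bk\in[H]^m:(x_0+t_\bk,k_i)\in\Gamma\text{ for all }i\le m\}.
\]
The average over $x_0$ of the density of $W$ is $\E_y(\E_k1_\Gamma(y,k))^m\ge\eta^C$. Fix $x_0$ for which the density is at least this large, and put $\Theta(\bk)=b_{x_0+t_\bk}$ on $W$.

On a line in the $i$th direction we have $\Theta(\bk)=\gamma_x(k_i)$, where $x=x_0+\sum_{j\ne i}t_{k_j}$ is constant along the line. So Lemma~\ref{lem:glue} applies, with parameter $\eta^C$. It gives a family $\cC_m$, independent of the signs and of $f$, with $\log|\cC_m|\le\eta^{-C}$, and a member $\Psi$ that agrees with $\Theta$ at no fewer than $\eta^CH^m$ points of $W$. At each of these points $x_0+t_\bk\in S$, so \eqref{eq:corr} gives
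\begin{equation}\label{eq:large}
\Big|\sum_l\eps_l\Psi(\bk)(l)\,f(x_0+t_\bk+t_l)\Big|\ge\eta H/8 .
\end{equation}

\emph{Step 4: a union bound.}
For $\Psi\in\cC_m$, define operators $M_l:\ell^2(G)\to\ell^2([H]^m)$ by
\[
M_lF(\bk)=\Psi(\bk)(l)\,F(t_\bk+t_l).
\]
By \eqref{eq:spread}, $\sum_l\|M_l\|^2\le H^{m+5/4}/|G|$. On the other hand, for the function $\Psi$ of Step 3, testing on $F=f(x_0+\cdot)$ and using \eqref{eq:large} gives
\[
\Big\|\sum_l\eps_lM_l\Big\|^2\ge\eta^CH^{m+2}/|G| .
\]
By Lemma~\ref{lem:matrix}, the probability that this holds for some $\Psi\in\cC_m$ is at most
\[
(|G|+H^m)\exp\big(\eta^{-C}-\tfrac12\eta^CH^{3/4}\big).
\]
Choose $c$ so small that $\eta^{-C}\le H^{1/4}$. Then this probability is less than $\eta$ for large $H$.
\end{proof}

We now finish the proof of Proposition~\ref{key2}. Let $f=Tg-g$ with $g$ a $1$-bounded function. Recall that
\[
\sum_{n\le L}b(n)T^{a_n}f=\sum_{n\le a_L}X_nb(S_n)T^nf,
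\]
and that $L$ is comparable to $a_L^{1-a}$ by \eqref{eq:lln}. Below, $c$ denotes small positive constants, $N$ is large, and $h$ is at least a fixed positive power of $N$. By Lemma~\ref{lem:bern}, outside an event of probability $O(N^{-10})$ we have
\begin{equation}\label{eq:window}
\max_{j,\theta}\Big|\sum_{n\in I}Y_ne\big(\theta\pi_j(n)/2M\big)\Big|\lesssim\sqrt h\log N,\qquad h/4\le H\le2h .
\end{equation}
Since $H\cR\le N$, the exceptional event is negligible in Lemma~\ref{lem:parity}.

\subsection*{The class $\cP_{d,\delta}$}
Put $\gamma=(1-a)\delta/(d+2)$ and $m=\lceil4/\gamma\rceil$. Split $[N,2N)$ into intervals $I$ whose length $M$ is the least power of two that is at least $N^{a+\gamma}$. Then $N^\gamma\le h<2N^\gamma$.

We check that \eqref{eq:window} implies \eqref{eq:spread} for $t^j$. The function
\[
\varphi(\theta)=\sum_{n\in I}\sigma_ne(\theta\pi_j(n)/2M)
\]
satisfies $|\varphi|\le h$, and $\E_\theta|\varphi|^2\le2h^2/M$ by Plancherel. The left side of \eqref{eq:spread} is thus at most
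\[
\E_\theta\Big|\sum_{k\le H}e(\theta t^j_k/2M)\Big|^m\lesssim h^m/M+(\sqrt h\log N)^m\lesssim h^m/M ,
\]
which suffices for large $N$.

The family $\cB_d$ is translation invariant. So Lemma~\ref{lem:parity} and Proposition~\ref{prop:poly} give $\E Z(I,\cB_d)\lesssim hN^{-c}$. Hence, almost surely,
\[
\sum_Nr_N^{-1}\sum_{I\subset[N,2N)}Z(I,\cB_d)<\infty .
\]
By \eqref{eq:window} and Borel--Cantelli, almost surely we also have $H\lesssim_\omega N^\gamma$ for all these intervals. Fix such an outcome. By \eqref{eq:transfer}, in any system and for almost every $x$,
\begin{equation}\label{eq:blocks}
\sum_{I\subset[N,2N)}\sup_{b\in\cB_d}\Big|\sum_{n\in I}X_nb(S_n)f(T^nx)\Big|=o(r_N).
\end{equation}

The values of $S_n$ at the selected points of $I$ are $s+1,\dots,s+H$, and $s\gtrsim_\omega r_N$. On this range, any $p\in\cP_{d,\delta}$ differs from its Newton polynomial of degree $d$ at $s+1$ by at most
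\[
H^{d+1}\delta^{-1}s^{-\delta}\lesssim_\omega N^{-\gamma}.
\]
So \eqref{eq:blocks} also holds with the supremum taken over $b=e\circ p$, $p\in\cP_{d,\delta}$. Sum over the scales $N\le a_L$. The one incomplete interval contributes $O_\omega(a_L^\gamma)=o(L)$. This proves the first case.

\subsection*{Approximable families}
Let $a<2/3$ and $0<\delta<(2-3a)/8$. Take $I=[N,2N)$, so that $h=r_N$. Choose at most $e^{(2N)^\delta}$ sequences that approximate $\cB$ to within $\delta$ on $[1,2N]$. Let $\cB'_N$ consist of their restrictions to all initial segments of $[1,2N]$, extended by zero.

In Lemma~\ref{lem:general} we then have $\ell\lesssim N^\delta$, and $|G|/H^3\lesssim N^{3a-2}$ on the event \eqref{eq:window}. Lemma~\ref{lem:parity} gives $\E Z(I,\cB_N')\lesssim r_NN^{-c}$. As before, almost surely, in any system and for almost every $x$,
\[
\sup_{b\in\cB}\ \max_{N\le N'<2N}\Big|\sum_{N\le n\le N'}X_nb(S_n)f(T^nx)\Big|\le o(r_N)+2\delta S_{2N}.
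\]
Summing over the scales, we find that the upper limit in Proposition~\ref{key2} is $O_\omega(\delta)$, with a constant independent of $\delta$. Let $\delta\to0$ along a sequence. This proves Proposition~\ref{key2}, and with it Theorems~\ref{MAIN} and~\ref{thm:approx}.

\end{document}
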